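# Exact many-atom solution for the non-Markovian coupling of a lattice well to a one-dimensional continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** A lattice-trapped atom that is coupled to a one-dimensional continuum decays like an emitter at a photonic band edge. This problem was solved for one atom by Stewart *et al.* [Phys. Rev. A **95**, 013626 (2017)], and exact treatments of such decay now reach two excitations. We solve it for any number $N$ of atoms, for a well at the closed end of a tube in which the atoms have contact interactions. The solution holds on a family of Hamiltonians that contains the single-atom problem at every detuning and coupling strength. The family also includes a two-level well with equal scattering lengths, driven at a suitable detuning. We derive the propagator for arbitrary initial states. For a filled well and repulsive interactions we then obtain the survival amplitude, the joint momentum distribution of the emitted atoms, and product formulas for the probabilities of complete emission and complete trapping. The $N$-atom evanescent state is found in closed form.

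## I. Introduction

An emitter tuned close to the edge of a mode continuum does not follow the exponential law of Weisskopf and Wigner [1]. In a photonic band gap (PBG) material, radiation is reabsorbed and a fraction of the excitation stays in an atom-photon bound state [2]. De Vega, Porras and Cirac [3] showed that an atom in a state-dependent optical lattice behaves in the same way when it is driven to an untrapped state. Stewart, Krinner, Pazmiño and Schneble [4] solved the one-dimensional version for one atom, obtaining the trapped population, the emitted momentum distribution and the evanescent bound state. Such emitters have since been realized, and their collective decay has been observed [5].

With several excitations the problem is no longer linear. Shi *et al.* obtained the bound states exactly for up to three excitations and variationally beyond that [6]. Lanuza and Schneble solved the decay of two excited emitters [7]. Most recently, Levy-Yeyati *et al.* solved the decay of a doubly excited ladder emitter into a general noninteracting bath, including the quadratic band edge [8]. Band-edge decay with more excitations has been treated approximately [9]. Solutions for all $N$ exist for linear dispersion [10], where there is no edge, and Bethe-ansatz spectra have been given for an effective model of an isotropic gap medium [11]. To our knowledge, no exact time evolution is known for a nonlinear emitter at a quadratic band edge with $N>2$.

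Here we give one for every $N$. The essential step is to keep the collisions between atoms. For a well at the end of a tube, a suitable relation between the collisions and the parameters of the well makes the problem integrable. All three results of Ref. [4] then extend to $N$ atoms, with no Markov or mean-field approximation.

We build on the Bethe ansatz for bosons on a half-line [12], on its contour-integral form [10,13], and on the boundary strings known for a static wall [14]. The closest algebraic precursor, which guided our ansatz, is the lattice $q$-boson model of van Diejen and Emsiz [15]. Its eigenfunctions contain a polynomial boundary factor and are lattice analogs of our Eq. (12). That work treats a deformed field algebra in a range without bound states. Integrable dynamical boundaries are also known for the classical nonlinear Schrödinger equation [16].

Section II defines the Hamiltonian, and Sec. III gives its eigenstates and propagator. Sections IV, V and VI treat the population dynamics, the emitted momenta and the evanescent state. Section VII specializes to the two-level emitter, and Sec. VIII discusses limitations and experiments. Two proofs are given in the appendices.

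## II. Weisskopf-Wigner Hamiltonian for $N$ atoms

We set $\hbar=1$ and the atomic mass to $1/2$, and we use the tight-confinement limit of Ref. [4]. One atom is then described by the Lamb-shifted detuning $\Delta$ (called $\tilde\Delta$ there) and by $D=\sqrt{2\pi}\,\Omega^2/(4\sqrt{\omega_0})$, where $\Omega$ is the Rabi frequency and $\omega_0$ the trap frequency. Only even modes couple to the well. The problem is therefore that of a half-line $x>0$ with a Neumann condition and a point coupling $\sqrt D$ at $x=0$.

We keep this half-line geometry and allow $n$ bosons in the well:

$$
\begin{aligned}
\hat H={}&\int_0^\infty\! dx\,\big(\partial_x\hat b^\dagger\partial_x\hat b+c\,\hat b^\dagger\hat b^\dagger\hat b\hat b\big)
+\sum_n\big[\varepsilon_n+\beta_n\hat b^\dagger(0)\hat b(0)\big]|n\rangle\langle n|\\
&+\sum_n g_n\big[\,|n\rangle\langle n-1|\,\hat b(0)+\mathrm{H.c.}\big].
\end{aligned}\tag{1}
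$$

Two free atoms interact through $2c\,\delta(x-x')$. The coefficient $\beta_n$ describes the wall and the collisions with trapped atoms.

An $N$-atom state has amplitudes $\psi_n(x_{n+1},\dots,x_N)$ on the sectors $0<x_{n+1}<\dots<x_N$, with squared norm $\sum_n\int|\psi_n|^2$. The contact terms are infinitesimally form-bounded by the kinetic energy, so Eq. (1) defines a self-adjoint operator that is bounded below. Integration by parts shows that smooth decaying amplitudes lie in its domain if

$$(\partial_{j+1}-\partial_j-c)\psi_n=0\quad\text{at }x_{j+1}=x_j,\tag{2}$$

$$(\partial_{n+1}-\beta_n)\psi_n=g_{n+1}\psi_{n+1}\quad\text{at }x_{n+1}=0.\tag{3}$$

On such amplitudes,

$$(\hat H\psi)_n=(-\nabla^2+\varepsilon_n)\psi_n+g_n\psi_{n-1}\big|_{x_n=0}.\tag{4}$$

Write $\beta_0=\beta$, $\varepsilon_0=0$, $\varepsilon_1=\Delta$ and $g_1^2=D$. For one atom, $\psi_0=e^{-zx}$ gives a solution when $z$ is a zero of

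$$P(z)=(z+\beta)(z^2+\Delta)-D.\tag{5}$$

At $\beta=0$ this is the cubic of Ref. [4]. We will show that the problem is solvable for all $N$ if

$$
\begin{aligned}
\beta_n&=\beta+2cn,\\
\varepsilon_n&=n\Delta+\beta c\,n(n-1)+\tfrac16c^2n(n-1)(4n-5),\\
g_n^2&=-n\,P\big(-\beta-(n-1)c\big).
\end{aligned}\tag{6}
$$

The occupation runs over $0\le n\le M$. We require $g_n^2>0$ for $1\le n\le M$, and either $M=N$ or $g_{M+1}=0$. Apart from this, $\Delta$, $D$, $\beta$ and $c$ are arbitrary, and $c$ may have either sign.

The first line of Eq. (6) says that a free atom interacts equally strongly with trapped and with free atoms. For a two-level well ($M=1$), the only further condition is $g_2=0$, that is,

$$\Delta=-D/c-(\beta+c)^2.\tag{7}$$

Thus a two-level well with equal scattering lengths is solvable for all $N$ at one detuning for each drive strength.

For $\beta=0$, the cubic has exactly one positive zero $\kappa$, the inverse decay length of the single-atom bound state. Then

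$$
\begin{gathered}
P(z)=(z-\kappa)R(z),\qquad R(z)=z^2+\kappa z+D/\kappa=R(-\kappa-z),\\
g_{j+1}^2=(j+1)(\kappa+jc)R(-jc).
\end{gathered}\tag{8}
$$

Both zeros of $R$ have negative real part.

The choice $c=-\kappa/M$ closes the ladder at $n=M$, for any $\Delta$ and $D$. The $g_n^2$ then equal the Dicke values $(D/M)\,n(M+1-n)$ up to a relative correction of at most $2\kappa^3/D$. This correction vanishes in the Markovian limit $\Delta\gg D^{2/3}$, so the family includes a band-edge version of superradiance.

## III. Eigenstates and propagator

For $z=(z_1,\dots,z_N)$, define $C=C_1\cdots C_N$ and

$$
C_j=-\frac{P(-z_j)}{2z_j}\prod_{i<j}\frac{(z_j-c)^2-z_i^2}{z_j^2-z_i^2},\qquad
q_n=\prod_{j=1}^n(z_j+\beta_{j-1}),\qquad G_n=\prod_{j=1}^n g_j^2.\tag{9}
$$

Let

$$\mathcal S_n[f]=\sum_w(C_1\cdots C_n\,f)(wz),\tag{10}$$

where $w$ runs over the $2^nn!$ signed permutations of $z_1,\dots,z_n$. Appendix A proves that the parameters (6) give

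$$\mathcal S_n[q_n]=G_n,\qquad \mathcal S_n[q_{n-1}]=G_{n-1}\,(z_1^2+\dots+z_n^2+\varepsilon_n).\tag{11}$$

Put $e_n=\exp(-\sum_{j>n}z_jx_j)$. Both $e_n$ and the $C_j$ with $j>n$ are invariant under signed permutations of the first $n$ variables. Summing over these first gives

$$
Y_n\equiv\mathcal S_N[q_ne_n]=G_nX_n,\qquad
X_n(z;x)=\frac1{2^nn!}\sum_w(C_{n+1}\cdots C_N\,e_n)(wz).\tag{12}
$$

Here $w$ acts on all $N$ variables, and $X_N=1$. With $E=-\sum_jz_j^2$, these functions obey

$$
\begin{aligned}
(\partial_{j+1}-\partial_j-c)Y_n&=0&&\text{at }x_{j+1}=x_j,\\
(\partial_{n+1}-\beta_n)Y_n&=-Y_{n+1}&&\text{at }x_{n+1}=0,\\
(-\nabla^2+\varepsilon_n)Y_n-g_n^2Y_{n-1}\big|_{x_n=0}&=EY_n.
\end{aligned}\tag{13}
$$

The first equation holds because $(z_j-z_{j+1}-c)C$ is odd under $z_j\leftrightarrow z_{j+1}$. The second follows from $q_{n+1}=(z_{n+1}+\beta_n)q_n$. In the third, the two sides differ by $\mathcal S_N[fe_n]$ with $f=(z_1^2+\dots+z_n^2+\varepsilon_n)q_n-g_n^2q_{n-1}$, and $\mathcal S_n[f]=0$ by Eq. (11).

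Hence $\psi_n=(-1)^nY_n/\sqrt{G_n}$ solves Eqs. (2)–(4) with energy $E$. If $g_{M+1}=0$, then $Y_{M+1}=G_{M+1}X_{M+1}=0$, as Eq. (3) requires.

Now let

$$W(z)=\frac1{C(-z)}=\prod_j\frac{2z_j}{P(z_j)}\prod_{i<j}\frac{z_j^2-z_i^2}{(z_j+c)^2-z_i^2}.\tag{14}$$

Our main result is that, **for every $N$, all $0\le n,m\le M$ and $\mathrm{Re}\,\tau>0$,**

$$\langle n,x|e^{-\tau\hat H}|m,y\rangle=(-1)^{n+m}\sqrt{G_m/G_n}\;I_{nm}(x,y;\tau),\tag{15}$$

$$I_{nm}=\int\prod_{j=1}^N\frac{dz_j}{2\pi i}\;W(z)\,q_n(z)\,e^{-\sum_{j>n}z_jx_j}\,X_m(z;y)\,e^{\tau\sum_jz_j^2}.\tag{16}$$

The contours are upward lines $\mathrm{Re}\,z_j=r_j$, with $r_1>0$ to the right of all zeros of $P$ and $r_{j+1}>r_j+|c|$. The proof is in Appendix B. It does not assume completeness of the Bethe states.

Real time is the limit $\tau\to it$. To take it, choose $r_1$ larger than twice the modulus of every zero of $P$. As $\arg\tau$ goes to $\pi/2$, turn all lines together about the points $r_j$ into the direction $e^{i\pi/4}$. No pole is crossed, and the integrand keeps its Gaussian decay.

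## IV. Population dynamics

Let all $N$ atoms start in the well, so that $M=N$. The state at later times is Eq. (15) with $m=N$. In particular, the amplitude for the well to be still full is

$$
A_N(t)=\int\prod_{j=1}^N\frac{dz_j}{2\pi i}\,\frac{2z_j\,[z_j+\beta+2c(j-1)]}{P(z_j)}\,e^{itz_j^2}\prod_{i<j}\frac{z_j^2-z_i^2}{(z_j+c)^2-z_i^2}.\tag{17}
$$

For $N=1$ and $\beta=0$, the substitution $s=iz^2$ gives the Laplace inversion integral of Ref. [4].

In the rest of this section and in Sec. V, we take $\beta=0$ and $c>0$, with $\kappa/c$ not an integer. The condition $g_n^2>0$ then holds for all $n$ whenever $\Delta>-3(D/2)^{2/3}$.

Define $\zeta_j=\kappa-(j-1)c$. The first $L=\lceil\kappa/c\rceil$ of the numbers $\zeta_1,\zeta_2,\dots$ are positive. A telescoping product gives

$$
P_s(z)\equiv P(z)\prod_{i=1}^s\frac{(z+c)^2-\zeta_i^2}{z^2-\zeta_i^2}
=R(z)\,\frac{(z-\zeta_{s+1})(z+\kappa+c)}{z+\zeta_s}.\tag{18}
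$$

At real $\tau>0$, move the lines to the imaginary axis in the order $z_1,z_2,\dots$. Suppose that $s$ earlier variables have been fixed by residues at $\zeta_1,\dots,\zeta_s$. The next variable enters $W$ through $2z/P_s(z)$ and through pair factors that have no pole in the strip it crosses. It therefore meets only the simple pole at $\zeta_{s+1}$, and only if $s<L$.

The integral thus becomes a sum over subsets $J\subset\{1,\dots,N\}$ of size $l\le L$. The variables in $J$ equal $\zeta_1,\dots,\zeta_l$ in this order. The other $\nu=N-l$ variables lie on the imaginary axis.

For $l$ variables at $\zeta=(\zeta_1,\dots,\zeta_l)$, Eqs. (8) and (18) give

$$q_l(\zeta)=\prod_{s=0}^{l-1}(\kappa+sc),\qquad C(\zeta)=l!\prod_{s=0}^{l-1}R(-sc),\qquad C(\zeta)\,q_l(\zeta)=G_l.\tag{19}$$

The iterated residue of $Wq_l$ at this point is

$$
Z_l=\prod_{s=0}^{l-1}\frac{2\zeta_{s+1}(\kappa+sc)}{P_s'(\zeta_{s+1})}
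=\prod_{s=0}^{l-1}\frac{(\kappa+sc)\,[2\kappa-(l-1+s)c]}{R(\kappa-sc)}.\tag{20}
$$

To sum over $J$, write $W=\mu C$, where $\mu(z)=W(z)W(-z)$ is invariant under signed permutations. The function $C$ is regular at the points in question, and the residue of $\mu$ is the same for all $J$ of a given size.

Next, consider $C$ at a signed permutation of $(\zeta_1,\dots,\zeta_l,ik_1,\dots,ik_\nu)$. It vanishes unless the $\zeta_s$ appear with positive signs and in their natural order. Indeed, an entry $-\zeta_1$ gives the factor $P(\kappa)=0$. Given an entry $+\zeta_s$, a pair factor vanishes if $\pm\zeta_{s+1}$ precedes it or if $-\zeta_{s+1}$ follows it.

The sum over $J$ and over the signs and orderings of the $k_j$ is therefore the full sum $\mathcal S_N[q_N]=G_N$. With $E_l=-\sum_{j\le l}\zeta_j^2$, we obtain

$$A_N(t)=\sum_{l=0}^{\min(N,L)}e^{-iE_lt}\int_{0<k_1<\dots<k_\nu}\!d^\nu k\;\rho_l(k)\,e^{-it\sum_jk_j^2},\tag{21}$$

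$$
\rho_l(k)=\frac{G_NZ_l}{G_l}\prod_{j=1}^\nu\frac{2k_j^2}{\pi|P_l(ik_j)|^2}
\prod_{i<j}\frac{(k_j^2-k_i^2)^2}{[(k_j-k_i)^2+c^2]\,[(k_j+k_i)^2+c^2]}.\tag{22}
$$

These weights are nonnegative, and the limit $\tau\to0$ gives $\sum_l\int\rho_l=1$. This also justifies setting $\tau=it$ in Eq. (21).

For the long-time behavior, rotate all $k_j$ by a small common angle into the lower half-plane and rescale them by $t^{-1/2}$. Since $P_l(0)\ne0$, the leading part of $\rho_l$ at small $k$ is a nonzero, nonnegative, homogeneous polynomial of degree $2\nu^2$. The $l$th term of Eq. (21) therefore decays as $t^{-\nu(2\nu+1)/2}$ with a nonzero coefficient. Hence, as $t\to\infty$,

$$
|A_N(t)|^2\to Z_N^2\quad(N\le L),\qquad\quad
|A_N(t)|^2\propto t^{-(N-L)(2N-2L+1)}\quad(N>L).\tag{23}
$$

For one atom, $Z_1=2\kappa^2/(3\kappa^2+\Delta)$ is the residue found in Ref. [4]. The incomplete decay of the full well persists up to exactly $L$ atoms. Beyond that, the survival probability follows a power law. Its exponent has the form known for impenetrable bosons leaving a trap [17], but it counts only the $N-L$ atoms that cannot be bound.

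## V. Momentum distributions of emitted matter waves

We now show that $\rho_l(k)$ is the probability density for $l$ atoms to remain bound while the others leave with momenta $k_1<\dots<k_\nu$.

The expansion over subsets $J$ applies to every amplitude $\psi_n(x,t)$. The integrals along the imaginary axis have a quadratic phase, and their remaining factors are smooth with bounded derivatives. By stationary phase, each integration contributes a factor $t^{-1/2}$.

First take $N=l$. At fixed $x$, only the term $J=\{1,\dots,l\}$ survives as $t\to\infty$. It is therefore the projection $\phi^{(l)}$ of the initial state onto the eigenspace of energy $E_l$. Its overlap with the initial state is $Z_l$, so $\|\phi^{(l)}\|^2=Z_l$.

For general $N$, keep $x_{n+1},\dots,x_l$ fixed and set $x_{l+j}=2k_jt$. A subset $J$ that contains an index larger than $l$ gives an exponentially small term. A proper subset of $\{1,\dots,l\}$ costs at least one extra factor $t^{-1/2}$. The remaining term is stationary at $z_{l+j}=-ik_j$ and yields

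$$(2t)^\nu\,|\psi_n(x,t)|^2\;\longrightarrow\;\rho_l(k)\,\frac{|\phi^{(l)}_n(x_{n+1},\dots,x_l)|^2}{Z_l}.\tag{24}$$

Here $(2t)^\nu$ is the Jacobian from positions to momenta. Summing over $n$ and integrating over the fixed coordinates leaves $\rho_l(k)$. Since $\sum_l\int\rho_l=1$, these regions carry all of the probability at long times, which proves the claim.

Equation (22) shows two effects that have no single-atom counterpart. The emitted atoms avoid equal momenta on the scale $c$. Also, the line shape depends, through $P_l$, on how many atoms stay behind.

Let $p_l=\int\rho_l$. For $N\le L$, all atoms remain bound with probability $p_N=Z_N$. The probability $p_0$ of complete emission is also a product. To see this, note that $\rho_0/G_N$ depends on $P$ only through $|P(ik)|$, which is unchanged if $P$ is replaced by $\bar P(z)=(z+\kappa)R(z)$.

The cubic $\bar P$ has the form (5), with $\bar\beta=2\kappa$, $\bar\Delta=\kappa^2+D/\kappa$ and $\bar D=D+2\kappa^3$. Equation (6) gives $\bar g_{j+1}^2=(j+1)(\kappa+jc)R(\kappa+jc)$. All zeros of $\bar P$ lie in the left half-plane, so Eq. (B1) applies. Setting $n=m=N$ and letting $\tau\to0$ there gives $\bar G_N\int\rho_0/G_N=1$. Therefore

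$$p_0=\prod_{j=0}^{N-1}\frac{R(-jc)}{R(\kappa+jc)}.\tag{25}$$

The integral evaluated here is of the type studied by Gustafson [18]. If $N=2$, or if $c>\kappa$ and $N$ is arbitrary, Eqs. (20) and (25) determine every $p_l$.

## VI. Evanescent matter waves

Let $\beta=0$. We consider either $c>0$ with $M=N\le L$, or any admissible $c<0$. In both cases $\zeta_1,\dots,\zeta_N$ are positive, and $C(\zeta)\neq0$ by Eq. (19). The vanishing property shown in Sec. IV leaves a single term in Eq. (12) at $z=\zeta$. This gives the normalizable eigenstate

$$
\begin{gathered}
\psi_n=(-1)^n\frac{q_n(\zeta)}{\sqrt{G_n}}\exp\Big(-\sum_{j>n}[\kappa-(j-1)c]\,x_j\Big),\\
E_N=-N\kappa^2+N(N-1)\kappa c-\tfrac16N(N-1)(2N-1)c^2.
\end{gathered}\tag{26}
$$

It is the ground state. After the signs $(-1)^n$ are absorbed into the basis, replacing a state by its modulus does not raise its energy. Thus $e^{-\tau\hat H}$ preserves positivity, and a strictly positive eigenvector belongs to the bottom of the spectrum.

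Each atom in the cloud has its own decay length, set by its rank in distance from the well. For $c>0$ the outermost length $1/\zeta_N$ diverges as $c\to\kappa/(N-1)$. This explains the threshold in Eq. (23).

Integrating over successive gaps between atoms gives the weights $w_n=\int|\psi_n|^2$:

$$\frac{w_n}{w_0}=\binom Nn\prod_{j=0}^{n-1}\frac{(\kappa+jc)\,[2\kappa-(N-1+j)c]}{R(-jc)}.\tag{27}$$

For $c=-\kappa/M$ the right side vanishes when $n>M$. To sum the weights we use the Pfaff-Saalschütz theorem [19]. It states that, if $\alpha+\alpha'=A+B+1-N$,

$${}_3F_2(-N,A,B;\alpha,\alpha';1)=\frac{(\alpha-A)_N(\alpha'-A)_N}{(\alpha)_N(\alpha')_N}.$$

Take $A=\kappa/c$ and $B=N-1-2\kappa/c$, and define $\alpha,\alpha'$ by $R(-jc)=c^2(j+\alpha)(j+\alpha')$. Then $\alpha+\alpha'=-\kappa/c$, as required, and

$$\sum_n\frac{w_n}{w_0}=\prod_{j=0}^{N-1}\frac{R(\kappa-jc)}{R(-jc)}.\tag{28}$$

The ratio of Eqs. (27) and (28) is the full distribution of the well occupation in the bound state. At $n=N$ it equals $Z_N$. This confirms Eq. (20) independently and extends it to attractive interactions.

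## VII. Analogy to multiphoton bound states in PBG materials

The direct counterpart of an atom in a PBG material is the two-level well. For $\beta=0$, Eq. (7) is solved by $c=-\kappa$ at every $\Delta$ and $D$. Equation (26) then gives, for every $N$,

$$
\psi_0=e^{-\kappa(x_1+2x_2+\dots+Nx_N)},\qquad
\psi_1=-\frac{\kappa}{\sqrt D}\,e^{-\kappa(2x_2+\dots+Nx_N)}.\tag{29}
$$

This can be checked directly in Eqs. (2)–(4), using $\beta_1=-2\kappa$ and $\kappa(\kappa^2+\Delta)=D$. The energy and the population of the well are

$$E_N=-\frac{\kappa^2}{6}N(N+1)(2N+1),\qquad \langle n\rangle=\frac{N(N+1)\kappa^3}{D+N(N+1)\kappa^3}.\tag{30}$$

These states are closed-form analogs of the multi-excitation bound states of Ref. [6]. The cubic growth of the binding energy comes from the attraction between the emitted atoms. At large positive detuning the single-atom bound state leaves the well almost empty, but the well saturates once $N^2\gg D/\kappa^3$.

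The scattering states follow from Eq. (12), for either sign of $c$ that satisfies Eq. (7). If all $z_j$ are imaginary, the state contains only plane waves. Atoms incident on an empty well are therefore never captured.

If $z_1=\kappa$ and the other $z_j$ are imaginary, all terms containing $-\kappa$ vanish, and one atom is bound in every remaining term. A bound atom therefore cannot be knocked out, whatever the incident energy. A single incident atom is reflected with the unimodular amplitude $-P_1(ik)/P_1(-ik)$.

## VIII. Conclusion

We have extended the exact solution for a matter-wave emitter at a one-dimensional continuum edge from one atom to any number of atoms. Equation (15) gives the evolution of every initial state. For a filled well with repulsive interactions, it leads to the decay law (23), the momentum distribution (22), and the trapping and emission probabilities (20) and (25).

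For $N\ge2$ the solution requires a tube closed at one end and the relations (6). It does not cover a blockaded well coupled to noninteracting radiation, or an interacting tube open on both sides. At $N=2$ it complements Ref. [8], which allows arbitrary ladder parameters but no interactions in the bath. We have not estimated the corrections due to a finite well size or to a mismatch in Eq. (6).

The two-level case is the simplest candidate for an experiment. It needs a tight well next to a wall, an on-site shift that blocks double occupancy, and equal scattering lengths for free-free and free-trapped collisions. The hyperfine states of rubidium-87 nearly meet the last condition. The drive frequency is then set by Eq. (7), which gives a negative detuning for repulsive atoms. For $M>1$, the on-site shift separates the transitions $n\to n-1$, so that one drive tone per transition could set $\varepsilon_n$ and $g_n$. The distribution (22) would then appear as the density after a long expansion along the tube.

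## Appendix A: Proof of the summation identities

It suffices to take $c\ne0$ and generic $z$, since the other cases follow by continuity. Sort the terms of $\mathcal S_n$ by the value $v=\pm z_a$ in the last position. If $\mathcal S_{n-1}[q_{n-1}]=G_{n-1}$, then for any polynomial $h$ we have $\mathcal S_n[q_{n-1}h(z_n)]=G_{n-1}T[h]$, where

$$T[h]=-\sum_{a=1}^n\sum_{v=\pm z_a}h(v)\frac{P(-v)}{2v}\prod_{i\ne a}\frac{(v-c)^2-z_i^2}{v^2-z_i^2}.\tag{A1}$$

Equation (11) thus follows by induction once we show that $T[1]=\sum_iz_i^2+\varepsilon_n$ and $T[v+\beta_{n-1}]=g_n^2$.

Put $u=v-c/2$ and

$$\Phi(u)=\prod_{i=1}^n\frac{(u-c/2)^2-z_i^2}{(u+c/2)^2-z_i^2}.$$

The terms of Eq. (A1) are the residues of $-h(v)P(-v)(1-\Phi)/(2cu)$ at $v=\pm z_a$. There is no other pole, because $\Phi(0)=1$. Hence $T[h]$ is the constant term of $-h(v)P(-v)(1-\Phi)/(2c)$ in its expansion at large $u$.

With $\sigma=\sum_iz_i^2+nc^2/12$, we have $\ln\Phi=-2c\,(n/u+\sigma/u^3)+O(u^{-5})$. Therefore

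$$
\frac{1-\Phi}{2c}=\frac nu-\frac{cn^2}{u^2}+\frac{\sigma+\frac23c^2n^3}{u^3}-\frac{2cn\sigma+\frac13c^3n^4}{u^4}+O(u^{-5}).\tag{A2}
$$

Write $-P(-v)=u^3+a_2u^2+a_1u+a_0$, where $a_2=\frac32c-\beta$ and $a_1=\frac34c^2-\beta c+\Delta$. Then

$$
\begin{aligned}
T[1]&=\sigma+\tfrac23c^2n^3-a_2cn^2+a_1n=\textstyle\sum_iz_i^2+\varepsilon_n,\\
T[u]&=-2cn\sigma-\tfrac13c^3n^4+a_2\big(\sigma+\tfrac23c^2n^3\big)-a_1cn^2+a_0n.
\end{aligned}\tag{A3}
$$

Since $v+\beta_{n-1}=u+2cn-a_2$, the dependence on $\sigma$ cancels in

$$T[v+\beta_{n-1}]=n\big[\,cn\,(cn-a_2)^2+a_1(cn-a_2)+a_0\big].\tag{A4}$$

The bracket is $-P(-v)$ at $u=cn-a_2$, that is, at $v=\beta+(n-1)c$. Thus Eq. (A4) equals $g_n^2$, which completes the proof.

## Appendix B: Proof of the propagator formula

We take $\tau>0$. Complex $\tau$ follows by analyticity. The numerator of $W$ cancels the denominators in each term of $X_m$, so the integrand of Eq. (16) has no poles other than those of $W$.

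**Equations of motion.** Consider first the open set of parameters with $c,\beta,\Delta>0$ and $0<D<\beta\Delta$. By the Routh-Hurwitz criterion, all zeros of $P$ lie in the left half-plane. The lines can then be moved to the imaginary axis, beginning with $z_1$. Writing $W=\mu C$ and averaging over signed permutations gives

$$I_{nm}=\frac{G_n}{2^NN!}\int_{(i\mathbb R)^N}\prod_j\frac{dz_j}{2\pi i}\;\mu(z)\,X_n(z;x)\,X_m(z;y)\,e^{\tau\sum_jz_j^2}.\tag{B1}$$

As a function of $(n,x)$, $I_{nm}$ therefore obeys Eqs. (13) with $E$ replaced by $-\partial_\tau$. Also,

$$G_m\,I_{nm}(x,y)=G_n\,I_{mn}(y,x).\tag{B2}$$

The integral (16) is defined for all real $(c,\beta,\Delta,D)$ and all $n,m\le N$. It is analytic in these four parameters, because one choice of contours serves on any bounded set. Equations (13) and (B2) hence hold for all parameter values. If $g_{M+1}=0$, Eq. (B2) gives $I_{M+1,m}=0$ for $m\le M$. In every admissible case, the right side of Eq. (15) thus satisfies Eqs. (2) and (3) and $\partial_\tau\psi=-\hat H\psi$.

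**Initial condition.** Let $\varphi$ have smooth components with compact support inside the open sectors. Such states are dense. Set $x_j=0$ for $j\le n$ and $y_j=0$ for $j\le m$. There is a $\delta>0$ such that $y_j-y_{j-1}\ge2\delta$ for all $j>m$ on the support of $\varphi_m$. Call a term *negligible* if its $L^2$ norm in $x$ vanishes faster than any power of $\tau$, uniformly for such $y$.

We use one estimate repeatedly. Suppose that a variable enters the exponent as $\tau z^2-\lambda z$ with $|\lambda|\ge\delta$. Suppose also that its line can be moved to $\mathrm{Re}\,z=\delta\,\mathrm{sgn}(\lambda)/(2\tau)$ without crossing a pole. The term then gains a factor $e^{-\delta^2/4\tau}$, while all other factors grow at most as a power of $1/\tau$. It is therefore negligible. Square integrability in $x$ is preserved, because we move lines to the left only in a bounded region of $x$.

Let $m<N$, and sort the terms of $X_m$ by the value $\pm z_a$ in position $N$. Such a term depends on $z_a$ only through

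$$\mp\frac{P(\mp z_a)}{2z_a}\prod_{i\ne a}\frac{(z_a\mp c)^2-z_i^2}{z_a^2-z_i^2}\;e^{\mp z_ay_N}.\tag{B3}$$

1. For the upper sign, the factor (B3) cancels the poles $z_a=z_j+c$ with $j>a$. These are the only poles to the right of the line. Since $\lambda=x_a+y_N\ge\delta$, the term is negligible.

2. For the lower sign, it cancels every pole to the left of the line. These are the zeros of $P$, the points $-c\pm z_i$ with $i<a$, and the points $-c-z_j$ with $j>a$. Since $\lambda=x_a-y_N$, the term is negligible in the region $x_N\le y_N-\delta$. If $n=N$, there is no other region.

3. For the lower sign with $a<N$, in the region $x_N>y_N-\delta$, we move $z_N$ instead. It has no poles to its right, and $\lambda\ge x_N-y_{N-1}\ge\delta$. The term is again negligible.

4. For the lower sign with $a=N$ and $n<N$, the factor (B3) cancels the entire dependence of $W$ on $z_N$. The $z_N$ integral is the heat kernel $h_\tau(x_N-y_N)$, with $h_\tau(x)=(4\pi\tau)^{-1/2}e^{-x^2/4\tau}$. These terms add up to $h_\tau(x_N-y_N)\,I^{(N-1)}_{nm}$, where the superscript gives the atom number.

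Repeating this reduction shows that $I_{nm}$ is negligible for $n>m$. For $n\le m$, up to negligible terms,

$$I_{nm}=I^{(m)}_{nm}\prod_{j>m}h_\tau(x_j-y_j).\tag{B4}$$

In $I^{(m)}_{nm}$ we have $X_m=1$. Choose $r_j=j/\sqrt\tau$ and substitute $z_j=\xi_j/\sqrt\tau$. The pair factors in $W$ stay bounded and tend to one. Each variable with $j>n$ contributes a factor $O(\sqrt\tau)\,e^{-x_j/\sqrt\tau}$, so $I^{(m)}_{nm}\to0$ in $L^2$ when $n<m$. For $n=m$, dominated convergence gives

$$I^{(m)}_{mm}\to\prod_{j=1}^m\int_{\mathrm{Re}\,\xi=j}\frac{d\xi}{2\pi i}\,\frac{2e^{\xi^2}}{\xi}=1.\tag{B5}$$

Let $\psi(\tau)$ be the result of applying the right side of Eq. (15) to $\varphi$. Equations (B4) and (B5) show that $\psi(\tau)\to\varphi$ in norm as $\tau\to0$.

**Uniqueness.** For $\tau>0$, $\psi(\tau)$ is smooth and decays exponentially together with its derivatives, because all $r_j$ are positive. It satisfies Eqs. (2) and (3), so it lies in the domain of $\hat H$. It follows that $e^{-(\tau-s)\hat H}\psi(s)$ is independent of $s$ for $0<s\le\tau$. Letting $s\to0$ gives $\psi(\tau)=e^{-\tau\hat H}\varphi$, which proves Eq. (15).
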